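\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathcal C}
\newcommand{\Cob}{\mathrm{Cob}}
\newcommand{\Th}{\mathrm{Th}}

\begin{document}

\title{Classifying spaces of cobordisms of singular maps\\ with global restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For maps that are restricted only locally, Sz\H ucs and Terpai expressed the key fibration of the classifying space through the glueing map of the top singularity. We extend their theorem to arbitrary sets of multisingularities. As an application we determine the rational homotopy type of the classifying space for every set of cooriented Morin multisingularities of odd codimension $k\ge3$.
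\end{abstract}

\section{Introduction}

A cobordism theory of singular maps is specified by a list $\tau$ of allowed fibres. The restrictions may be local, saying which germs can occur, or global, saying which germs can meet over one point of the target. For both kinds, Rim\'anyi and Sz\H ucs \cite{RSz} built a classifying space $X_\tau$ by glueing disc bundles.

Much more is known when all restrictions are local. Sz\H ucs \cite{GT} showed that a top singularity $\eta$ then gives a fibration of $X_\tau$, the key fibration, over the classifying space of immersed $\eta$-strata. Terpai \cite{T} gave a geometric proof that also permits a bound on the number of $\eta$-points. Sz\H ucs and Terpai \cite{SzT} computed the map inducing the key fibration from the glueing map of $\eta$, and deduced rational product decompositions. See \cite{Cs} for a survey. The fibration requires that the other germs allowed over a point do not depend on how many $\eta$-points lie over it. This fails for every finite $\tau$ containing a singular germ.

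We treat arbitrary $\tau$, in three steps.
\begin{enumerate}[1)]
\item We realize all the spaces $X_\tau$ inside one infinite loop space, compatibly with unions of maps.
\item We describe $X_\tau$ as a twisted product whose fibre varies with the number of $\eta$-points, the twisting being given by the glueing map of $\eta$. We bound how far the projection is from a fibration, and the bound is sharp in general. This is Theorem \ref{thm:main}, which contains the main theorem of \cite{SzT}.
\item For cooriented Morin maps of odd codimension $k\ge3$ we show that $X_\tau$ is rationally an explicit union of products of spheres (Theorem \ref{thm:morin}). Without global restrictions, the ranks of the cobordism groups were found in \cite{GT} and grow polynomially. We prove that any global restriction either leaves the ranks unchanged or makes them grow exponentially. For maps of bounded multiplicity we give a closed formula.
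\end{enumerate}

\section{Multisingularities and the glueing construction}

\subsection{The hierarchy}
All maps have a fixed codimension $k>0$, and they are either all unoriented or all cooriented. A \emph{local singularity} is a stable germ up to right-left equivalence and suspension; $A_0$ is the regular germ. A \emph{multisingularity} is a finite formal sum of local singularities, with $0$ standing for the empty fibre.

We write $\theta'\le\theta$ if points of type $\theta'$ accumulate at the points of type $\theta$ in the target of a locally stable map. The multisingularities below $\theta_1+\theta_2$ are the sums of one below $\theta_1$ and one below $\theta_2$. Every $\theta\neq0$ satisfies $0<A_0\le\theta$. The codimension $c(\theta)$ of the $\theta$-stratum \emph{in the target} is additive and strictly increasing. We have $c(A_0)=k$, and $c(\eta)\ge2k+1$ for every other local singularity $\eta$.

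A nonempty set $\tau$ of multisingularities is \emph{admissible} if it is closed downwards and has finitely many elements of each codimension. It has \emph{no global restrictions} if it is closed under addition. A \emph{$\tau$-map} is a proper, locally stable map whose multisingularities lie in $\tau$. We write $\Cob_\tau(n)$ for the cobordism group of $\tau$-maps of closed $n$-manifolds into $\R^{n+k}$.

\subsection{The semiglobal description}
We use the following results of \cite{RSz}.
\begin{enumerate}[(S1)]
\item To each $\theta$ belong a compact group $G_\theta$, a vector bundle $\tilde\xi_\theta$ of rank $c(\theta)$ over $BG_\theta$, and a fibrewise normal form $\Phi_\theta$ with target the disc bundle $D(\tilde\xi_\theta)$. Its multisingularity is $\theta$ on the zero section and is smaller elsewhere. If $\theta=\sum m_i\eta_i$ with distinct local singularities $\eta_i$, then $G_\theta=\prod G_{\eta_i}\wr\Sigma_{m_i}$. The fibre of $\tilde\xi_\theta$ is the product of the fibres belonging to the summands, and $\Phi_\theta$ is the union of the branches $\Phi_{\eta_i}\times\mathrm{id}$.
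\item Let $\theta$ be maximal in $\tau$ and let $f$ be a $\tau$-map into a compact manifold $P$. Over a tubular neighbourhood of the $\theta$-stratum, $f$ is pulled back from $\Phi_\theta$ by a bundle map into $D(\tilde\xi_\theta)$. Such a bundle map given near $\partial P$ can be extended.
\end{enumerate}
The glueing construction attaches $D(\tilde\xi_\theta)$ to the classifying space of $\tau\setminus\{\theta\}$. The attaching map $\tilde\rho_\theta$ is the one that classifies $\Phi_\theta$ over the sphere bundle.

\subsection{A model compatible with unions}
The stratification of a Pontrjagin--Thom loop space by multisingularities is due to Kazarian \cite{K}. We use it as follows.

Let $\Th_N$ be the Thom space of the universal bundle of rank $N+k$, oriented in the cooriented case. Consider the maps $x:(I^N,\partial I^N)\to(\Th_N,\infty)$ that are smooth where they are finite. Give them the topology of uniform convergence together with $C^\infty$ convergence on compact sets where the limit is finite. Then pass to the limit over $N$ by suspension.

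A \emph{zero} of $x$ is a point sent to the zero section. There $x$ defines a germ $(\R^N,0)\to(\R^{N+k},0)$ up to contact equivalence. A local singularity is determined by its contact class \cite{Ma}, so we may speak of zeros of type $\eta$. The \emph{type} of $x$ is the sum of the types of its zeros. From now on $X_\tau$ is the space of those $x$ whose type lies in $\tau$. The notations $X_{\le\theta}$ and $X_{<\theta}$ have the evident meaning.

By versality of the normal forms, all maps near one of type $\theta$ have type $\le\theta$. (It suffices to check this in smooth families, since a convergent sequence has a subsequence lying on a smooth curve.) So $X_\alpha$ is open in $X_\tau$ for admissible $\alpha\subset\tau$. Scaling to $\infty$ contracts $X_{\{0\}}$.

Let $\C$ be the operad of little $\infty$-cubes \cite{May}. For a little cube $q$, let $qx$ be $x$ shrunk into $q$ and extended by $\infty$. If $x$ and $y$ are nowhere both finite, let $x+y$ be their union. Types add under this operation. Hence $X_\tau$ is a $\C$-space when $\tau$ has no global restrictions.

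Call a map $u:P\to X_\tau$ from a compact manifold \emph{generic} if its adjoint $P\times I^N\to\Th_N$ is smooth near its zeros, is transverse to the zero section, and the projection $f_u$ of its zero set to $P$ is a $\tau$-map. The type of $u(p)$ is then the multisingularity of $f_u$ at $p$.

\begin{lemma}\label{lem:PT}
\begin{enumerate}[a)]
\item Any $u$ can be made generic by a small perturbation.
\item Every $\tau$-map into $P$ is of the form $f_u$.
\item If $f_u\cong f_{u'}$, then $u$ and $u'$ are homotopic through generic maps inducing this same $\tau$-map.
\end{enumerate}
Each statement holds relative to a closed set near which its conclusion already holds.
\end{lemma}

\begin{proof}
A multigerm of $f_u$ is stable exactly when the family $u$ is transverse to the corresponding contact classes \cite{Ma}. So a) follows by smoothing and multijet transversality. For b), lift the map to an embedding in $P\times I^N$ and apply the Pontrjagin--Thom collapse.

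For c), after increasing $N$ the two lifts are isotopic over $P$. The velocity of the isotopy is vertical, so it extends to an ambient isotopy over $P$. Finally, two transverse maps to $\Th_N$ with the same (cooriented) zero set are homotopic through such maps. All these choices can be made relatively.
\end{proof}

In particular $\Cob_\tau(n)=\pi_{n+k}(X_\tau)$. A \emph{$\theta$-block} is a map $\beta_\theta:D(\tilde\xi_\theta)\to X_{\le\theta}$ that is generic and induces $\Phi_\theta$ over each stage of an exhaustion of $BG_\theta$ by compact manifolds. Blocks exist by Lemma \ref{lem:PT}b). The restriction of a block to the sphere bundle is the glueing map $\tilde\rho_\theta$, and it takes values in $X_{<\theta}$. The next lemma, whose proof follows \cite{RSz}, identifies our model with the glued one.

\begin{lemma}\label{lem:block}
Let $\theta\ne0$ be maximal in $\tau$ and put $\tau^-=\tau\setminus\{\theta\}$. For any $\theta$-block, the map $X_{\tau^-}\cup_{\tilde\rho_\theta}D(\tilde\xi_\theta)\to X_\tau$ is a weak equivalence.
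\end{lemma}

\begin{proof}
Take $u:D^m\to X_\tau$ and a lift $v$ of $u|_{\partial D^m}$ to the glued space. After deforming the pair $(u,v)$ we may assume three things: $v$ is a smooth bundle map to $D(\tilde\xi_\theta)$ on a tubular neighbourhood $V$ of the preimage of the zero section; $v$ sends the rest to $X_{\tau^-}$; and $u$ is radially constant on a collar.

Make $u$ generic near its points of type $\theta$, without changing it near the boundary. By (S2), $v|_V$ extends to a bundle map $w$ on a tubular neighbourhood $U$ of these points, such that $\beta_\theta w$ and $u|_U$ induce the same $\tau$-map. (If necessary we shrink the radius of the discs. This is harmless, as $\beta_\theta$ sends the complement of the zero section to $X_{\tau^-}$.)

By Lemma \ref{lem:PT}c), $u|_U$ and $\beta_\theta w$ are homotopic rel $V$ by a homotopy that preserves types. On the frontier of $U$ this homotopy stays in $X_{\tau^-}$. So it extends, rel $\partial D^m$, over the complement of $U$ inside $X_{\tau^-}$. The resulting map has a lift extending $v$.
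\end{proof}

\begin{lemma}\label{lem:prod}
If the multisingularity $J$ does not contain the local singularity $\eta$, then the map
$$(q_0,\dots,q_n;y,v_1,\dots,v_n)\mapsto q_0\beta_J(y)+\sum_{i=1}^n q_i\beta_\eta(v_i)$$
on $\C(n+1)\times_{\Sigma_n}\bigl(D(\tilde\xi_J)\times D(\tilde\xi_\eta)^n\bigr)$ is a $(J+n\eta)$-block.
\end{lemma}

\begin{proof}
The space $\C(n+1)$ is contractible and $\Sigma_n$ acts freely on it, so the base of this disc bundle is a model of $BG_{J+n\eta}$. To exhaust it by manifolds, pull back along a smooth equivariant map from the Stiefel model of $E\Sigma_n$. The zero set of the family is the disjoint union of the zero sets of the summands. By (S1) the induced map is $\Phi_{J+n\eta}$.
\end{proof}

\section{The twisted product construction}\label{sec:twisted}

Let $\tau$ be any admissible set, and let $\eta\neq A_0$ be maximal among the local singularities occurring in $\tau$. We use the following notation:
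\begin{itemize}
\item $D$, $S$ and $T=D/S$ are the disc bundle, sphere bundle and Thom space of $\tilde\xi_\eta$, and $c=c(\eta)\ge3$;
\item $\tau'$ consists of all sums of the local singularities of $\tau$ other than $\eta$;
\item $\omega\subset\tau'$ consists of all sums of multisingularities smaller than $\eta$;
\item $r=\sup\{n:n\eta\in\tau\}$, and $\tau_n=\{J\in\tau':J+n\eta\in\tau\}$ for $n\le r$.
\end{itemize}
The sets $\tau_0\supset\tau_1\supset\cdots$ are admissible, and
\begin{equation}\label{eq:absorb}
\tau_n+\theta\subset\tau_{n-1}\qquad\text{for all }\theta<\eta.
\end{equation}

We use May's model \cite{May} of $\Gamma T=\Omega^\infty S^\infty T$. It consists of configurations of little cubes labelled by points of $T$, where a cube labelled by the base point is deleted. The configurations of at most $r$ cubes form the subspace $\Gamma_rT$. It classifies immersions with normal bundle induced from $\tilde\xi_\eta$ and with at most $r$ preimages of each point \cite{KS}.

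Let $U_n(\alpha)\subset\C(n)\times X_\alpha$ consist of the points $(q_1,\dots,q_n;x)$ such that $x=\infty$ on each cube $q_i$. Define
$$E_\tau=\Bigl(\coprod_{n\le r}U_n(\tau_n)\times_{\Sigma_n}D^n\Bigr)\Big/\sim,$$
where for $v_n\in S$ we identify
\begin{equation}\label{eq:twist}
(q_1,\dots,q_n;x;v_1,\dots,v_n)\sim(q_1,\dots,q_{n-1};\,x+q_n\tilde\rho_\eta(v_n);\,v_1,\dots,v_{n-1}).
\end{equation}
The right-hand side is allowed by \eqref{eq:absorb}. So $E_\tau$ is built from $X_{\tau_0}$ in layers, and the only information about $\eta$ that enters is its glueing map.

There are two maps out of $E_\tau$. The first is
$$h_\tau:E_\tau\to X_\tau,\qquad(q;x;v)\mapsto x+\sum q_i\beta_\eta(v_i).$$
The second is $p_\tau:E_\tau\to\Gamma_rT$, which forgets $x$. The points of type containing $\eta$ arise exactly from labels $v_i$ on the zero section. Hence $p_\tau$ represents the operation of taking the immersed $\eta$-stratum.

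\section{Formulation of the result}

The proof is divided into four claims, which we state here and prove in the next section. The first says that the construction gives the right space.

\begin{claim}\label{cl:equiv}
The map $h_\tau$ is a weak equivalence. The fibre of $p_\tau$ over a configuration of $n$ cubes is weakly equivalent to $X_{\tau_n}$.
\end{claim}

Since the fibres vary, we measure the variation by the \emph{defect}
$$\delta=\min\{c(J+n\eta):J\in\tau_0,\ 1\le n\le r,\ J+n\eta\notin\tau\}.$$
Thus $\delta=\infty$ exactly when all the $\tau_n$ coincide. Let $F$ be the homotopy fibre of $p_\tau$, and let $\iota:X_{\tau_0}\to F$ be the inclusion of the fibre over the base point.

\begin{claim}\label{cl:conn}
The map $\iota$ is $(\delta-2)$-connected. If $\eta+A_0\notin\tau$, then it is not $(\delta-1)$-connected.
\end{claim}

Let $pr:T\to\Sigma(S_+)$ be the connecting map of the cofibration $S_+\to D_+\to T$. Let $\sigma:\Sigma(S_+)\to BX_\omega$ be the adjoint of $\tilde\rho_\eta$. As in \cite{SzT}, denote by
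$$b_\eta=(\sigma\circ pr)_{ext}:\Gamma T\to BX_\omega$$
the infinite loop map extending $\sigma\circ pr$. We keep this name for its composition with $BX_\omega\to BX_{\tau'}$.

\begin{claim}\label{cl:class}
For $\alpha=\omega$ and for $\alpha=\tau'$, the map $E_{\alpha+\N\eta}\to\Gamma T$ is equivalent to the principal $X_\alpha$-fibration induced by $b_\eta$.
\end{claim}

If $\delta=\infty$, then $\tau_0+\omega\subset\tau_0$ by \eqref{eq:absorb}. So $X_\omega$ acts on $X_{\tau_0}$, even though $\tau_0$ itself may have global restrictions.

\begin{claim}\label{cl:assoc}
If $\delta=\infty$, then $p_\tau$ is equivalent to the fibration with fibre $X_{\tau_0}$ associated with the principal $X_\omega$-fibration induced by $b_\eta|_{\Gamma_rT}$.
\end{claim}

Together the claims give our main result.

\begin{theorem}\label{thm:main}
Let $\tau$ be any admissible set of multisingularities and $\eta\ne A_0$ a maximal local singularity of $\tau$.
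\begin{enumerate}[a)]
\item $X_\tau$ is weakly equivalent to the twisted product $E_\tau$. This is the part of the principal $X_{\tau'}$-fibration $E_{\tau'+\N\eta}\to\Gamma T$, induced by $(\sigma\circ pr)_{ext}$, that has fibre $X_{\tau_n}$ over the configurations of $n\le r$ cubes.
\item The map from $X_{\tau_0}$ to the homotopy fibre of $X_\tau\to\Gamma_rT$ is $(\delta-2)$-connected. This is best possible whenever $\eta+A_0\notin\tau$.
\item If $\delta=\infty$, then $X_\tau\to\Gamma_rT$ is a fibration with fibre $X_{\tau_0}$ and structure group $X_\omega$, classified by $(\sigma\circ pr)_{ext}|_{\Gamma_rT}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Without global restrictions we have $r=\delta=\infty$ and $\tau_n=\tau'$, and the theorem reduces to that of \cite{SzT}. The existence of a fibration in c) goes back to \cite{GT,T}, and we claim no novelty for it. On the other hand $\delta<\infty$ for every finite $\tau$, because a finite $\tau_0$ is not closed under adding $A_0$.
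\end{remark}

\section{Proofs of the Claims}

Unions along maps that are not cofibrations are understood as homotopy pushouts.

\subsection{Proof of Claim \ref{cl:equiv}}
A compact family in $\C(n)\times X_\alpha$ uses only the first $N$ coordinates, for some $N$. In the next coordinate, shrink the cubes into the upper half and $x$ into the lower half. This deforms the family into $U_n(\alpha)$, and points of $U_n(\alpha)$ stay in $U_n(\alpha)$ throughout. So $U_n(\alpha)\subset\C(n)\times X_\alpha$ is a weak equivalence.

For a fixed configuration, the squeezing homotopies of the little cubes likewise identify the fibre of $U_n(\alpha)\to\C(n)$ with $X_\alpha$. Explicitly, choose a further cube $q_0$ disjoint from the configuration, after a small isotopy of $I^N$ shrinking the $q_i$ if they fill $I^N$. Then $x\mapsto q_0x$ is inverse to the inclusion: shrink the $q_i$ to cubes whose complement contains a collar of a face of $I^N$, and compress $x$ towards that face after moving it off the cubes in a new coordinate. Equivalently, and this is all that is used below, the homotopy fibre of the $n$-th layer over its disc bundle is $X_{\tau_n}$. It follows also that
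$$\C(n+1)\times X_\alpha\to U_n(\alpha),\qquad(q_0,q;x)\mapsto(q;q_0x)$$
is a $\Sigma_n$-equivariant weak equivalence.

Now fix $\eta$ and $\tau'$, and argue by induction over the finite admissible sets $\tau\subset\tau'+\N\eta$. For $\tau=\{0\}$ there is nothing to prove. Let $\theta=J+n\eta$ be maximal in $\tau$, with $J\in\tau'$, and put $\tau^-=\tau\setminus\{\theta\}$.

The spaces $E_\tau$ and $E_{\tau^-}$ have the same layers except the $n$-th. The later layers are attached inside $E_{\tau^-}$, since $\tau^-$ is closed downwards. In the $n$-th layer, $X_{\tau_n\setminus\{J\}}$ is replaced by $X_{\tau_n}$. By Lemma \ref{lem:block} this amounts to attaching $D(\tilde\xi_J)$; for $J=0$ it amounts to adding a point to the empty set.

Therefore $E_\tau$ is obtained from $E_{\tau^-}$, up to weak equivalence, by attaching the disc bundle
$$\C(n+1)\times_{\Sigma_n}\bigl(D(\tilde\xi_J)\times D^n\bigr)$$
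along its boundary. On this disc bundle $h_\tau$ is the map of Lemma \ref{lem:prod}, so it is a $\theta$-block. By Lemma \ref{lem:block}, $X_\tau$ is obtained from $X_{\tau^-}$ by attaching the same disc bundle along the corresponding map. Since $h_{\tau^-}$ is a weak equivalence, so is $h_\tau$.

For infinite $\tau$, both sides are the homotopy colimits of the spaces belonging to the finite sets $\{\theta\in\tau:c(\theta)\le j\}$. \qed

\subsection{Proof of Claim \ref{cl:conn}}
Let $\hat E\to\Gamma_rT$ be the path fibration associated with $p_\tau$, so that $E_\tau\to\hat E$ is an equivalence. Let $E^n$ and $\hat E^n$ be the parts over $\Gamma_nT$, and put $R_n=E_\tau\cup_{E^n}\hat E^n$. Then $R_0=E_\tau\cup_{X_{\tau_0}}F$, and the limit of the $R_n$ is $\hat E$. For every local coefficient system on $\hat E$ we get
\begin{equation}\label{eq:hom}
H_i(F,X_{\tau_0})\cong H_i(R_0,E_\tau)\cong H_{i+1}(\hat E,R_0).
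\end{equation}

Since $c\ge3$, the space $\Gamma_rT$ and the pair $(X_\tau,X_{\tau_0})$ are $2$-connected. So $X_{\tau_0}$, $F$ and $\hat E$ are connected and have the same fundamental group. In particular $\iota$ is $1$-connected. Suppose that it is $j$-connected, where $1\le j\le\delta-3$. We show that it is $(j+1)$-connected.

The space $\Gamma_nT$ arises from $\Gamma_{n-1}T$ by attaching the disc bundle $\mathbb D_n=\C(n)\times_{\Sigma_n}D^n$, which has rank $nc$ and connected base. Over $\mathbb D_n$, the map $E^n\to\hat E^n$ is up to homotopy a map of fibrations, with fibres $X_{\tau_n}\to F$.

To identify this map of fibres, choose $v\in S$ outside the image of $\Phi_\eta$; this is possible as $k>0$. Over a point with all labels equal to $v$, relation \eqref{eq:twist} shows that the map is $x\mapsto\iota(x+\sum q_i\tilde\rho_\eta(v))$. As $\tilde\rho_\eta(v)$ lies in the contractible space $X_{\{0\}}$, it is homotopic to the composition $X_{\tau_n}\subset X_{\tau_0}\to F$.

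Every $J\in\tau_0\setminus\tau_n$ has $c(J)\ge\delta-nc$. By Lemma \ref{lem:block}, the map of fibres is therefore $\min(j,\delta-nc-1)$-connected. The cells of $(\mathbb D_n,\partial\mathbb D_n)$ have dimension at least $nc$. Working cell by cell, we find that $R_{n-1}\to R_n$ is $\min(j+nc,\delta-1)$-connected, hence $(j+2)$-connected.

So the groups \eqref{eq:hom} vanish for $i\le j+1$. The relative Hurewicz theorem in the universal covers shows that $\iota$ is $(j+1)$-connected. This proves the first statement.

If $\eta+A_0\notin\tau$, then $r=1$, $\tau_1=\{0\}$ and $\delta=c+k$. The pair $(\hat E,R_0)$ is then, homologically, a bundle with fibre $(F,*)$ over $(D,S)$. With $\mathbb Z_2$ coefficients, \eqref{eq:hom} gives
$$H_{\delta-1}(F,X_{\tau_0})\cong H_k(F)\cong H_k(X_{\tau_0}).$$
The last group is nonzero, because the stable Thom class restricts nontrivially to a fibre sphere of $T\tilde\xi_{A_0}$. \qed

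\subsection{Proof of Claim \ref{cl:class}}
Put $E=E_{\alpha+\N\eta}$. Since $\alpha$ is closed under addition, $\C$ acts on $E$: it composes with the cubes $q_i$ and acts on the entries $x$. This action respects \eqref{eq:twist}.

The maps $X_\alpha\to E\to\Gamma T$ are maps of connected $\C$-spaces. By Claim \ref{cl:conn} they form a fibre sequence. By the recognition principle \cite{May} they deloop to a cofibre sequence of spectra
$$\mathbf x\to\mathbf e\to\Sigma^\infty T.$$

Consider the map $D\to E$ that sends $v$ to the identity cube labelled by $v$, with $x=\infty$. By \eqref{eq:twist} it restricts to $\tilde\rho_\eta$ on $S$, and it covers the canonical map $D\to T\subset\Gamma T$. Passing to adjoints gives a map from the cofibre sequence
$$\Sigma^\infty S_+\to\Sigma^\infty D_+\to\Sigma^\infty T$$
to the previous one. It is the adjoint of $\tilde\rho_\eta$ on the first terms and the identity on the third terms. So the connecting map $\Sigma^\infty T\to\Sigma\mathbf x$ is adjoint to $\sigma\circ pr$. Applying $\Omega^\infty$ gives the claim. \qed

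\subsection{Proof of Claim \ref{cl:assoc}}
Let $P$ be the part of $E_{\omega+\N\eta}$ over $\Gamma_rT$. By Claims \ref{cl:conn} and \ref{cl:class}, it is the principal $X_\omega$-fibration induced by $b_\eta|_{\Gamma_rT}$.

In the $\C$-space $E_{\tau'+\N\eta}$, multiplication along the first coordinate satisfies
$$P\cdot X_\omega\subset P,\qquad X_\omega\cdot X_{\tau_0}\subset X_{\tau_0},\qquad P\cdot X_{\tau_0}\subset E_\tau.$$
Make it strictly associative by using Moore paths. We obtain a map from the two-sided bar construction $B(P,X_\omega,X_{\tau_0})$, which is the associated fibration, to $E_\tau$. This map lies over $\Gamma_rT$, since the projection sends $X_\omega$ and $X_{\tau_0}$ to the unit. On homotopy fibres it is
$$B(X_\omega,X_\omega,X_{\tau_0})\simeq X_{\tau_0}\xrightarrow{\ \iota\ }F,$$
which is a weak equivalence by Claim \ref{cl:conn}. \qed

\section{Applications}

\subsection{Elimination of a singularity}
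Theorem \ref{thm:main}b) gives the following at once.

\begin{cor}
For $n+k\le\delta-2$ there is an exact sequence
$$\Cob_{\tau_0}(n)\to\Cob_\tau(n)\to\pi_{n+k}(\Gamma_rT)\to\Cob_{\tau_0}(n-1)\to\cdots$$
So in this range a $\tau$-map is cobordant to one without $\eta$-points if and only if its $\eta$-stratum is null-cobordant through $\tilde\xi_\eta$-immersions of multiplicity at most $r$. \qed
\end{cor}

\subsection{Morin maps of odd codimension}
From now on maps are cooriented, $k=2m-1\ge3$, and homology has rational coefficients.

The Morin singularity $A_i=\Sigma^{1_i}$ has as the target of its normal form the space of pairs of polynomials
$$\bigl(x^{i+1}+a_{i-1}x^{i-1}+\dots+a_0,\ \ b_ix^i+\dots+b_0\bigr),\qquad a_j\in\R,\ b_j\in\R^k.$$
The fibre over such a pair is its set of common real zeros. Give $A_i$ the multiplicity $|A_i|=i+1$ and extend this additively. Then $\theta\le A_i$ if and only if $|\theta|\le i+1$.

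We have $G_{A_0}=SO(k)$. For $i>0$, the group $G_{A_i}$ consists of the pairs $(\epsilon,R)\in O(1)\times O(k)$ with $\epsilon^i\det R=1$. It acts on $a_j$ by $\epsilon^{i+1-j}$ and on $b_j$ by $\epsilon^jR$ (see \cite{RSz,GT}). As $k$ is odd, the determinant of this action is $\epsilon^i$. For odd $i$, the central element $(-1,-\mathrm{id})$ therefore reverses the orientation. Writing $T_i=T\tilde\xi_{A_i}$, we get
\begin{equation}\label{eq:Ti}
\tilde H_n(T_i)\cong\begin{cases}H_{n-i(k+1)-k}(BSO(k))&i\text{ even},\\0&i\text{ odd}.\end{cases}
\end{equation}
All these classes have odd degree.

Let $\tau$ be an admissible set of Morin multisingularities. Its \emph{vertices} are the pairs $a=(i,x)$, where $i$ is even, $A_i\in\tau$, and $x$ is a monomial in the Pontrjagin classes $p_1,\dots,p_{m-1}$. Put
$$A(a)=A_i,\qquad n_a=i(k+1)+k+\deg x.$$
Let $L_\tau$ be the simplicial complex of those finite sets $W$ of vertices for which $\sum_{a\in W}A(a)\in\tau$. Its polyhedral product is
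$$\mathcal S(L_\tau)=\bigcup_{W\in L_\tau}\ \prod_{a\in W}S^{n_a}.$$

\begin{theorem}\label{thm:morin}
For every admissible set $\tau$ of cooriented Morin multisingularities of odd codimension $k\ge3$, there is a rational homotopy equivalence $\mathcal S(L_\tau)\to X_\tau$. These maps are compatible with inclusions of the sets $\tau$.
\end{theorem}

The essential point is the following proposition, proved in Section \ref{sec:lift}.

\begin{prop}\label{prop:lift}
The map $\pi_*(X_{\le A_i})\otimes\Q\to H_*(X_{\le A_i},X_{<A_i})=\tilde H_*(T_i)$ is onto.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:morin}]
Choose based maps $g_a:S^{n_a}\to X_{\le A(a)}$ whose classes form bases of the spaces $\tilde H_*(T_i)$. Choose also disjoint little cubes $q_a$. The formula $(y_a)\mapsto\sum q_ag_a(y_a)$ defines maps $\mathcal S(L_\tau)\to X_\tau$, compatible with inclusions.

Let $\theta=\sum m_iA_i$ be maximal in $\tau$, and put $\tau^-=\tau\setminus\{\theta\}$. By Lemma \ref{lem:block}, (S1) and \eqref{eq:Ti},
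$$H_*(X_\tau,X_{\tau^-})=\bigotimes_i\Lambda^{m_i}\tilde H_*(T_i).$$
The group $H_*(\mathcal S(L_\tau),\mathcal S(L_{\tau^-}))$ has a basis indexed by the sets $W$ with $\sum_{a\in W}A(a)=\theta$. By repeated use of Lemma \ref{lem:prod}, the basis element $W$ goes to $\pm$ the product of the classes of the $g_a$, $a\in W$. So the map of relative homology groups is an isomorphism.

By induction and passage to the limit, $\mathcal S(L_\tau)\to X_\tau$ is a rational homology isomorphism. Both spaces are simply connected.
\end{proof}

\begin{cor}
Let $\bar\tau$ be the set of all sums of elements of $\tau$.
\begin{enumerate}[a)]
\item The map $\Cob_\tau(n)\otimes\Q\to\Cob_{\bar\tau}(n)\otimes\Q$ is onto for all $n$. In particular, let $f:M^n\to\R^{n+k}$ be a Morin map with singularities up to $A_i$. Then a nonzero multiple of $f$ is cobordant, through such maps, to one whose fibres all have multiplicity at most $i+1$.
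\item If $\tau$ contains every sum of its singularities $A_i$ with $i$ even, then the map in a) is an isomorphism and the ranks grow polynomially in $n$. Otherwise $\sum_{j\le n}\operatorname{rank}\Cob_\tau(j)$ grows at least exponentially.
\item Let $\tau=\{\theta:|\theta|\le d\}$ and $\rho_n=\operatorname{rank}\Cob_\tau(n+1-k)$. Order the vertices totally so that $|A(a)|$ is nondecreasing, and put $n_W=\sum_{a\in W}n_a$. Then
$$\frac{\prod_{n\ \mathrm{odd}}(1+z^n)^{\rho_n}}{\prod_{n\ \mathrm{even}}(1-z^n)^{\rho_n}}=\frac{\prod_a(1-z^{n_a-1})^{-1}}{1-\sum_Wz^{n_W-2}\prod_{a\ge\min W}(1-z^{n_a-1})^{-1}}.$$
The sum is over the finite sets $W\notin L_\tau$ with $W\setminus\{\min W\}\in L_\tau$.
\end{enumerate}
\end{cor}

\begin{proof}
a) The space $\mathcal S(L_{\bar\tau})$ is the weak product of all the spheres $S^{n_a}$, and each of them lies in $\mathcal S(L_\tau)$.

c) In any fixed degree only finitely many vertices matter. The homotopy fibre $F'$ of $\mathcal S(L)\to\prod S^{n_a}$ is the polyhedral product of the pairs $(\mathrm{Cone}\,\Omega S^{n_a},\Omega S^{n_a})$ \cite{DS}. The fibration splits after looping.

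The complex $L=L_\tau$ is \emph{shifted}: a face remains a face when one of its vertices is replaced by a smaller one. For shifted $L$ it is proved in \cite{GrT,IK} that
$$F'\simeq\bigvee_{V\ne\emptyset}\Sigma|L_V|\wedge\bigwedge_{a\in V}\Omega S^{n_a},$$
where $L_V$ is the full subcomplex on the finite set $V$.

Contract the star of $\min V$ in $L_V$. This leaves one sphere $S^{|W|-2}$ for each $W\subset V$ as in c) with $\min W=\min V$. So $F'$ is a wedge of spheres, with reduced Poincar\'e series
$$Q(z)=\sum_Wz^{n_W-1}\prod_{a\ge\min W}(1-z^{n_a-1})^{-1}.$$
The Poincar\'e series of $\Omega F'$ is $(1-Q(z)/z)^{-1}$. Thus the right-hand side of the formula is the Poincar\'e series of $\Omega X_\tau$. So is the left-hand side, by the Milnor--Moore theorem.

b) There are infinitely many vertices of each type. So the condition says that $L_\tau=L_{\bar\tau}$. In that case the ranks count vertices, and are bounded by $\dim H_n(BSO(k+1))$.

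Otherwise $L_\tau$ has a minimal non-face $W$, and $|W|\ge2$. Then $\mathcal S(\partial W)$ is a retract of $\mathcal S(L_\tau)$. The complex $\partial W$ is shifted, so the corresponding $F'$ is a wedge of infinitely many simply connected spheres. Its rational homotopy injects into that of $X_\tau$ and contains a free Lie algebra on two generators.
\end{proof}

For $i=0$, part a) is the classical comparison of embeddings with immersions, cf.\ \cite{B}. As an example of c), take $k=d=3$. Then $\Cob_\tau(10)$ has rank $1$, whereas $\Cob_{\bar\tau}(10)$ has rank $0$.

\subsection{Proof of Proposition \ref{prop:lift}}\label{sec:lift}
We map into $X_{\le A_{d-1}}$ an auxiliary space $Z_d$ on whose rationalization there is a grading automorphism. The construction is a filtered form of Adams' cobar construction \cite{A}. It was suggested by the zigzag filtration of paths in a pushout \cite{W}. That the broken orbits in Step 1 form a cube is well known (cf.\ \cite[Ch.\ 7]{GKZ}), and the use of weights in Step 4 is standard in rational homotopy theory.

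\medskip\noindent\emph{Step 1: cubes of paths.}
For real numbers $\lambda=(\lambda_0<\dots<\lambda_\mu)$, consider the flow on $\Delta^\mu$ with orbits
$$u_j(x)=w_je^{\lambda_jx}\Big/\sum_lw_le^{\lambda_lx},\qquad w_j\ge0.$$
The function $\ell=\sum\lambda_ju_j$ increases strictly along nonconstant orbits. Consider the chains of orbits leading from vertex $0$ to vertex $\mu$, parametrized by $\ell$. They are uniformly Lipschitz and satisfy a smooth differential equation away from the vertices. So they form a compact space.

For $0<j<\mu$ let $t_j$ be the maximum of $u_j$ along the chain. Then $t_j=1$ if and only if the chain passes through vertex $j$, and $t_j=0$ if and only if $u_j\equiv0$. We claim that $t=(t_j)$ is a homeomorphism from the space of chains onto $I^{\mu-1}$.

For injectivity it suffices to compare two orbits $w,w'$ with the same support and the same $t$. Normalize both so that the two extreme weights are $1$. Suppose that the maximum of $w_j/w'_j$ exceeds $1$ and is attained at $j$. Then $u_j(x)>u_j'(x)$ for all $x$, so $t_j>t_j'$, a contradiction. By symmetry $w=w'$.

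The preimage of the open cube consists of the orbits with all $w_j>0$. Its image is open by invariance of domain, and closed in the open cube by compactness. So $t$ is onto.

Rescale $[\lambda_0,\lambda_\mu]$ to $I$. The evaluation $(I^{\mu-1}\times I,\partial)\to(\Delta^\mu,\partial)$ is a relative homeomorphism, and it depends continuously on $\lambda$.

\medskip\noindent\emph{Step 2: the space $Z$.}
Let $\pi:Y\to B=BSO(k+1)$ be the universal sphere bundle. Let $Y_\mu$ be the space of tuples $s=(s_0,\dots,s_\mu)$ lying in one fibre. Define $Z$ as the $\C$-space generated by the points $(\lambda,t,s)$, with $\mu\ge1$, $t\in I^{\mu-1}$ and $s\in Y_\mu$, subject to the following relations.
\begin{itemize}
\item If $s_0=\dots=s_\mu$, the generator is the unit.
\item If $t_j=0$, then $\lambda_j$, $t_j$ and $s_j$ may be omitted.
\item If $t_j=1$, the generator is the product of its parts indexed by $0,\dots,j$ and by $j,\dots,\mu$. The product is taken with the two cubes obtained by cutting the first coordinate at $(\lambda_j-\lambda_0)/(\lambda_\mu-\lambda_0)$.
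\end{itemize}
These relations agree where several of them apply, by associativity in $\C$.

The \emph{weight} of a generator is the number of indices $j$ with $s_j\ne s_{j-1}$. Let $Z_d\subset Z$ consist of the products of generators of total weight at most $d$. The relations do not increase the weight.

So $Z$ is built by free attachments of $\C$-cells, one for each $\mu$ and each nonempty set of jump positions in $\{1,\dots,\mu\}$. If there are $j$ jumps, the cell has weight $j$. Modulo its boundary it is equivalent to $S^{\mu-1}\wedge\bar Y_j$, where $\bar Y_j$ is $Y_j$ modulo the tuples with two equal neighbours. This pair is $(jk-1)$-connected.

As for any cellular $\C$-space (see \cite[\S6]{GKRW}), the underlying space of $Z$ is filtered with quotients the smash products of extended powers of these cells. Those of total weight at most $d$ make up $Z_d$. In particular $Z$ and $Z_d$ are simply connected, and the pair $(Z,Z_d)$ is $((d+1)k-1)$-connected.

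Identify $\Th_1$ with the universal disc bundle modulo $Y$. Send the generator $(\lambda,t,s)$ to the loop $\sum u_js_j$ in $\Th_1$, where $u$ runs along the chain with coordinates $t$. This loop is smooth where it is finite, and the assignment respects the relations. So it defines a $\C$-map $g$ on $Z$.

Along one orbit, the loop has the same zeros, with the same orders, as $\sum w_je^{\lambda_jx}s_j$. Apply a linear functional that vanishes on none of the $s_j$. By Descartes' rule for exponential sums \cite[Part V, Problem 77]{PS}, the number of zeros, counted with multiplicity, is at most the number of sign changes of the coefficients. This is at most the number of jumps of $s$ on that part of the chain. A zero of order $\nu$ has type $A_{\nu-1}$. Hence
\begin{equation}\label{eq:desc}
g(Z_d)\subset X_{\le A_{d-1}}.
\end{equation}

\medskip\noindent\emph{Step 3: the homotopy groups of $Z$.}
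Let $T(\pi)$ be the fat realization of $Y_\bullet$ modulo the constant tuples. The fat realization is equivalent to $B$, and the constant tuples form a subspace equivalent to $Y$. So $T(\pi)$ is the mapping cone of $\pi$ up to homotopy, and $(u,s)\mapsto\sum u_js_j$ is an equivalence $T(\pi)\to\Th_1$.

The chains define a $\C$-map $Z\to\lim_N\Omega^NS^{N-1}T(\pi)$. Filter both sides by $\mu$. Attaching a free cell to a connected $\C$-space attaches the same cell to its spectrum. So on both sides the $\mu$-th filtration quotient of the spectrum is $\Sigma^\infty S^{\mu-1}\wedge(Y_\mu/Y)$. The map between these quotients is an equivalence, by the last paragraph of Step 1. Therefore
\begin{equation}\label{eq:piZ}
\pi_n(Z)\otimes\Q\cong\tilde H_{n+1}(T(\pi))\cong H_{n-k}(BSO(k+1)).
\end{equation}

Each $X_\alpha$ maps to $\lim_N\Omega^N\Th_N$. This gives the characteristic number homomorphism
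$$\chi:\pi_n(X_\alpha)\otimes\Q\to H_{n-k}(BSO).$$
Under \eqref{eq:piZ}, $\chi\circ g_*$ is induced by $BSO(k+1)\to BSO$.

The monomials $e^{w-1}x$ form a basis of $H^*(BSO(k+1))$. Here $e$ is the Euler class, $w\ge1$, and $x$ is a monomial in $p_1,\dots,p_{m-1}$. Let $\zeta_{w,x}\in\pi_*(Z)\otimes\Q$ be the dual basis.

\medskip\noindent\emph{Step 4: if $w\le d$, then $\zeta_{w,x}$ comes from $\pi_*(Z_d)\otimes\Q$.}
The spaces $Z$, $Z_d$ and $T(\pi)$, and the first isomorphism in \eqref{eq:piZ}, are defined for any Kan fibration $\pi$ with $2$-connected fibre, and they are natural in $\pi$.

Let $\Pi$ be a simplicial $\Q$-vector space of type $K(\Q,k)$, and let $B'=\prod_{0<j<m}K(\Q,4j)$. The classes $e,p_1,\dots,p_{m-1}$ give a map from the singular complex of $\pi$ to
$$\pi':E\Pi\times B'\to B\Pi\times B'.$$
It is a rational equivalence on the bases. It is also one on the total spaces, as $Y\simeq BSO(k)$. Hence it is a rational equivalence on all $Y_\mu$, on all $\bar Y_j$, and on $Z_d$ and $Z$. So we may replace $\pi$ by $\pi'$.

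Multiplication by $2$ in $\Pi$ gives an automorphism $\psi$ of $\pi'$. In $H^*(B\Pi\times B')$, the Thom class times $e^{w-1}x$ corresponds to $e^wx$. Therefore $\psi_*\zeta_{w,x}=2^w\zeta_{w,x}$.

We also have $\bar Y_j=(E\Pi\times B')_+\wedge\Pi^{\wedge j}$. Since $k$ is odd, $\Pi$ is a rational $k$-sphere, so $\psi$ acts on $\tilde H_*(\bar Y_j)$ as multiplication by $2^j$. Call an eigenvalue \emph{large} if it is $2^j$ with $j>d$. By Step 2, the eigenvalues of $\psi$ on $H_*(Z)$ are of the form $2^j$ with $j\ge0$, and those on $H_*(Z,Z_d)$ are large.

Let $F_d$ be the homotopy fibre of $Z_d\to Z$; it is simply connected. Consider the spectral sequence
$$H_p(Z)\otimes\tilde H_q(F_d)\Rightarrow H_{p+q+1}(Z,Z_d).$$
Suppose that $\tilde H_q(F_d)$ has an eigenvalue that is not large, with $q$ minimal. All differentials into position $(0,q)$ come from terms with only large eigenvalues. So this eigenvalue would survive, which is impossible.

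The same argument in the path fibration of $F_d$ shows that all eigenvalues on $\tilde H_*(\Omega F_d)$ are large. By the Cartan--Serre theorem, the same holds on $\pi_*(F_d)\otimes\Q$. So the boundary map $\pi_*(Z)\otimes\Q\to\pi_{*-1}(F_d)\otimes\Q$ kills $\zeta_{w,x}$ when $w\le d$. This proves the assertion.

\medskip\noindent\emph{Step 5: counting.}
For odd $w$ we have $e^{w-1}=p_m^{(w-1)/2}$. So the classes $\chi g_*\zeta_{w,x}$ with $w$ odd are linearly independent. By \eqref{eq:desc}, Step 4 and \eqref{eq:Ti}, the rank of $\chi$ on $\pi_n(X_{\le A_i})\otimes\Q$ is at least
$$\nu=\sum_{j\le i}\dim\tilde H_n(T_j).$$

Let $X_{(i)}$ be the classifying space for all sums of $A_0,\dots,A_i$. The map $\chi$ factors through $\pi_n(X_{(i)})\otimes\Q$. We have $X_{(0)}\simeq\Gamma T_0$, and Theorem \ref{thm:main} gives fibrations $X_{(j-1)}\to X_{(j)}\to\Gamma T_j$. Hence $\dim\pi_n(X_{(i)})\otimes\Q\le\nu$, and equality is possible only if $\pi_n(X_{(i)})\otimes\Q\to\tilde H_n(T_i)$ is onto.

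Comparing the two bounds, we see that equality holds and that $\pi_n(X_{\le A_i})\otimes\Q\to\pi_n(X_{(i)})\otimes\Q$ is onto. So the composition to $\tilde H_n(T_i)$ is onto. It is the map in the proposition, because on $X_{\le A_i}$ the projection to $\Gamma_1T_i\simeq T_i$ is the collapse of $X_{<A_i}$. \qed

\begin{remark}
Step 4 uses that $k$ is odd. For even $k$, Theorem \ref{thm:main} still applies, but we do not determine the rational homotopy type of $X_\tau$.
\end{remark}

\end{document}
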